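\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introdefi}[introthm]{Definition}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}

\numberwithin{equation}{section}

\DeclareMathOperator{\Groups}{\mathbf{Groups}}
\DeclareMathOperator{\id}{id}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}

\begin{document}

\title[Embeddings into boundedly acyclic groups]{Embeddings into boundedly acyclic groups:\\ a proof by finite averaging}
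\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bounded cohomology, boundedly acyclic groups, HNN-extensions}

\begin{abstract}
  We give an elementary proof of the embedding theorem of
  Fournier-Facio, L\"oh and Moraschini: Every group~$\Gamma$ embeds
  functorially into a non-amenable boundedly acyclic group that needs
  only three more generators and whose torsion is conjugate
  into~$\Gamma$. We also recover their continuum of finitely generated
  examples and the existence of a finitely presented one.

  The vanishing comes from averaging a cocycle over random products in
  finitely many commuting subgroups, and from one variance estimate.
  It requires no induction on the degree, no acyclicity theorem and no
  ergodic theory.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The bounded cohomology of an amenable group vanishes because one can
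average over the group. For non-amenable groups, the two basic
vanishing methods are less direct: One refines an acyclicity proof by
controlling the norms of fillings~\cite{MM, Loeh, binate}, and the
other computes bounded cohomology on an ergodic Zimmer-amenable
action~\cite{monodF, ccc}. We show that averaging over finite sets
can replace both in the construction of finitely generated and
finitely presented examples.

%%%%%%%%%
\subsection{Embeddings into boundedly acyclic groups}

\begin{introdefi}[Boundedly acyclic groups]
  We call a group~$G$ \emph{boundedly acyclic} when $\HH^n_b(G;\R)$
  vanishes for every~$n \geq 1$, the action on~$\R$ being trivial.
\end{introdefi}

The next three statements are due to Fournier-Facio, L\"oh and
Moraschini \cite[Theorem~2, Corollary~3, Theorem~4]{FFLM}. We reprove
them; their results on large bounded cohomology and on computability
are not considered here.

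\begin{introthm}[The embedding theorem; Section~\ref{sec:fg}]\label{ithm:fg}
  There are a functor $\mu \colon \Groups \to \Groups$ and natural
  embeddings $\Gamma \hookrightarrow \mu(\Gamma)$ such that, for every
  group~$\Gamma$, the group~$\mu(\Gamma)$ is boundedly acyclic and:
  \begin{enumerate}
  \item Every element of finite order in~$\mu(\Gamma)$ has a conjugate
    in~$\Gamma$.
  \item The cardinality of~$\mu(\Gamma)$ is $\max(|\Gamma|,\aleph_0)$.
  \item The free group~$F_2$ embeds into~$\mu(\Gamma)$.
  \item The group~$\mu(\Gamma)$ is generated by~$\Gamma$ and three
    further elements. Thus it is $(r+3)$-generated whenever $\Gamma$ is
    $r$-generated.
  \end{enumerate}
\end{introthm}

\begin{introcor}[Section~\ref{sec:fg}]\label{icor:cont}
  The $5$-generated non-amenable boundedly acyclic groups fall into
  continuum many isomorphism classes.
\end{introcor}

\begin{introthm}[A finitely presented example; Section~\ref{sec:fp}]\label{ithm:fp}
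  Some finitely presented boundedly acyclic group contains copies of
  all finitely presented groups. In particular, it is not amenable.
\end{introthm}

Our functor differs from the original one, and it has to. The group
constructed in~\cite{FFLM} contains $\Gamma \times \Gamma$. For
$\Gamma = S_3$ it therefore has an element of order~$6$, and so does
not satisfy~(1) as stated. It does satisfy the following weaker
property, which is enough for Corollary~\ref{icor:cont}:
\begin{itemize}
\item[(1$'$)] For each prime~$p$, the group $\mu(\Gamma)$ has
  $p$-torsion only if $\Gamma$ does.
\end{itemize}
We prove~(1) as stated.

%%%%%%%%%
\subsection{Vanishing by averaging}

All of the cohomology in this article is contained in one criterion.

\begin{introdefi}[Displaced and absorbed subgroups]\label{idef:absorbed}
  Let $\Lambda$ be a subgroup of a group~$G$.
  \begin{itemize}
  \item We call $\Lambda$ \emph{displaced} in~$G$ if there are $s_1,
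    s_2, \ldots \in G$ such that the subgroups $s_i^{-1} \Lambda s_i$
    commute pairwise.
  \item We call $\Lambda$ \emph{absorbed} in~$G$ if there are an
    epimorphism $\pi \colon K \to \Lambda$ with abelian kernel,
    homomorphisms $\psi_1, \psi_2, \ldots \colon K \to G$ and elements
    $s_1, s_2, \ldots \in G$ such that $\Lambda, \psi_1(K),
    \psi_2(K), \ldots$ commute pairwise and
    \[ s_i \psi_i(k) s_i^{-1} = \pi(k) \psi_i(k)
       \quad\text{for all $k \in K$ and $i \geq 1$.}
    \]
  \end{itemize}
\end{introdefi}

\begin{introthm}[Vanishing criterion; Section~\ref{sec:vanishing}]\label{ithm:crit}
  If every finitely generated subgroup of~$[G,G]$ is displaced or
  absorbed in~$G$, then $G$ is boundedly acyclic.
\end{introthm}

The idea is as follows. Multiplying the arguments of a cocycle on the
right by independent random elements changes it by the coboundary of a
cochain whose norm is bounded independently of the distribution. We
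use random products with factors in $N$ commuting subgroups. A bounded
function of $N$~independent variables is, on average, almost
uncorrelated with a single one of them. Hence the averaged cocycle is
almost constant along a typical factor.

%%%%%%%%%
\subsection{Comparison with earlier proofs}

The argument in~\cite{FFLM} rests on L\"oh's theorem that mitotic
groups are boundedly acyclic~\cite{Loeh}. That theorem combines
acyclicity~\cite{BDH}, an inductive construction of norm-controlled
fillings, and the duality theorem of Matsumoto and Morita~\cite{MM}.

The shortest earlier route that we know is Monod's theorem that
$\Gamma \wr \Z$ is boundedly acyclic~\cite{monodF}. It gives
Theorem~\ref{ithm:fg} with~(1$'$) in place of~(1). Its proof uses the
Zimmer-amenability and ergodicity of a Bernoulli action, the theorem
of Burger and Monod that amenable actions compute bounded
cohomology~\cite{BM}, and, for uncountable groups, duality with
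$\ell^1$-homology. Later vanishing and embedding
results~\cite{ccc, WWZZ} build on it. The use of independent random
coordinates is taken from Monod's proof, but we need only finitely many
coordinates and none of these tools. On the other hand, his method
also covers separable dual coefficients, which we do not treat.

Section~\ref{sec:vanishing} alone proves the version of
Theorem~\ref{ithm:fg} that these earlier arguments give
(Remark~\ref{rem:weak}). The construction in Section~\ref{sec:fg} is
needed to pass from~(1$'$) to~(1).

The group theory follows classical patterns. For $\pi = \id$, the
relation in Definition~\ref{idef:absorbed} is the binate relation of
Berrick~\cite{Berrick} and Varadarajan~\cite{Varadarajan}. As
in~\cite{FFLM}, finite generation comes from shifting a tower of
HNN-extensions, an idea of Baumslag, Dyer and Heller~\cite{BDH}, and
finite presentation comes from a self-embedding of a universal group,
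an idea of Baumslag, Dyer and Miller~\cite{BDM}.

%%%%%%%%%
\subsection*{Organisation of this article}

Section~\ref{sec:prelim} lists the classical facts that we use.
Theorem~\ref{ithm:crit} is proved in Section~\ref{sec:vanishing},
Theorem~\ref{ithm:fg} and Corollary~\ref{icor:cont} in
Section~\ref{sec:fg}, and Theorem~\ref{ithm:fp} in
Section~\ref{sec:fp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

We write~$e$ for neutral elements and for trivial homomorphisms.

\subsection{Bounded cohomology}

An \emph{$n$-cochain} on a group~$G$ is a bounded function $G^{n+1}
\to \R$, and $\|\cdot\|$ is the supremum norm. A cochain is
\emph{invariant} if it is invariant under diagonal left
multiplication. The invariant cochains, with the coboundary
\[ \delta b(x_0,\dots,x_n) = \sum_{l=0}^n (-1)^l\, b(x_0,\dots,\widehat x_l,\dots,x_n),
\]
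form a complex whose cohomology is~$\HH^\bullet_b(G;\R)$.

Let $c$ be an $n$-cocycle with $n \geq 1$, and put
\[ P\bigl((x_0,x'_0),\dots,(x_{n-1},x'_{n-1})\bigr)
   \coloneqq \sum_{j=0}^{n-1} (-1)^j\, c(x_0,\dots,x_j,x'_j,\dots,x'_{n-1}).
\]
Then $\|P\| \leq n\|c\|$, and we have the \emph{prism identity}
\begin{equation}\label{eq:prism}
  \delta P\bigl((x_0,x'_0),\dots,(x_n,x'_n)\bigr)
  = c(x'_0,\dots,x'_n) - c(x_0,\dots,x_n).
\end{equation}
It is the alternating sum over~$j$ of the equations $\delta
c(x_0,\dots,x_j,x'_j,\dots,x'_n) = 0$ \cite[proof of
Theorem~2.10]{Hatcher}.

We also use Tychonoff's theorem and two forms of the amenability of
abelian groups: An abelian group has an invariant mean, and commuting
continuous affine self-maps of a non-empty compact convex subset of a
locally convex space have a common fixed point (Markov--Kakutani).

\subsection{HNN-extensions}

\begin{thm}[{\cite[Section~IV.2]{LS}}]\label{thm:britton}
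  Let $\alpha \colon A \to A'$ be an isomorphism between subgroups of
  a group~$B$, and let $B^* = \langle B; s \mid s a s^{-1} = \alpha(a)
  : a \in A\rangle$. Then $B$ embeds into~$B^*$, and every element of
  finite order in~$B^*$ has a conjugate in~$B$. Moreover
  \textup(Britton's Lemma\textup), a word $b_0 s^{\pm1} b_1 \cdots s^{\pm1}
  b_m$ with $m \geq 1$ and $b_i \in B$ is non-trivial unless it has a
  subword $s b_i s^{-1}$ with $b_i \in A$ or $s^{-1} b_i s$ with $b_i
  \in A'$.
\end{thm}

The following two theorems enter only in Corollary~\ref{icor:cont} and
Theorem~\ref{ithm:fp}, respectively.

\begin{thm}[{\cite{HNN}, \cite[Theorem~IV.3.1]{LS}}]\label{thm:twogen}
  Each countable group is a subgroup of a $2$-generated group with the
  same set of finite element orders.
\end{thm}

\begin{thm}[{\cite{Higman}}]\label{thm:universal}
  There is a finitely presented group~$U$ into which all finitely
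  presented groups embed.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded acyclicity by averaging}\label{sec:vanishing}

In this section, we prove Theorem~\ref{ithm:crit}. We fix a group~$G$,
a degree~$n \geq 1$ and an invariant $n$-cocycle~$c$ on~$G$ with
$\|c\| \leq 1$.

\subsection{Averaged cocycles}

Let $\theta \colon K \to G$ be a homomorphism and let $y$ be a random
element of~$G$ with finitely many values. We define an invariant
$n$-cocycle on~$K$ by the finite average
\[ c[\theta,y](k_0,\dots,k_n)
   \coloneqq \Ex\; c\bigl(\theta(k_0)y_0,\dots,\theta(k_n)y_n\bigr),
\]
where $y_0,\dots,y_n$ are independent copies of~$y$. Thus
$c[\theta,e]$ is the pullback of~$c$. For $n$-cochains $a,a'$ on~$K$,
we write $a \sim_C a'$ if $a - a' = \delta b$ for an invariant
cochain~$b$ with~$\|b\| \leq C$.

\begin{lemma}[Changing the distribution]\label{lem:prism}
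  For all $\theta$, $y$ and $y'$, we have
  \[ c[\theta,y'] \sim_n c[\theta,y]
     \quad\text{and}\quad c[e,y] \sim_1 0.
  \]
\end{lemma}

\begin{proof}
  Let the $y_j$ and $y'_j$ be independent copies of $y$ and~$y'$, and
  let $b(k_0,\dots,k_{n-1})$ be the expected value of~$P$ on the pairs
  $(\theta(k_j)y_j, \theta(k_j)y'_j)$. Then $b$ is invariant and $\|b\|
  \leq n$. Taking expectations in~\eqref{eq:prism} gives $\delta b =
  c[\theta,y'] - c[\theta,y]$.

  The cocycle $c[e,y]$ is constant. A constant $n$-cocycle is zero if
  $n$ is odd, and is the coboundary of the same constant if $n$ is
  even.
\end{proof}

Now let $\psi_1,\dots,\psi_N \colon K \to G$ be homomorphisms with
pairwise commuting images, and let $S \subset K$ be finite and
non-empty. Choose $x_1,\dots,x_N \in S$ uniformly and independently,
and set
\begin{equation}\label{eq:y}
  y \coloneqq \prod_{l=1}^N \psi_l(x_l),
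  \qquad
  y^{(i)} \coloneqq \prod_{l \neq i} \psi_l(x_l).
\end{equation}
We write $a \approx a'$ if $|a - a'| \leq \sqrt{|S|^{n+1}/N}$ at every
point of~$S^{n+1}$.

\begin{lemma}[Freezing one factor]\label{lem:variance}
  If the image of the homomorphism $\theta \colon K \to G$ commutes
  with every~$\psi_i(K)$, then
  \[ c[\theta,y] \approx \avg c[\theta\cdot\psi_i, y^{(i)}],
  \]
  where $\theta\cdot\psi_i$ is the homomorphism $k \mapsto \theta(k)\psi_i(k)$.
\end{lemma}

\begin{proof}
  Fix $k = (k_0,\dots,k_n) \in S^{n+1}$. Take independent uniform
  elements $x_{lj} \in S$ for $1 \leq l \leq N$ and $0 \leq j \leq n$,
  and put
  \[ y_j \coloneqq \prod_{l=1}^N \psi_l(x_{lj}),
     \qquad
     Z \coloneqq c\bigl(\theta(k_0)y_0,\dots,\theta(k_n)y_n\bigr).
  \]
  Then $|Z| \leq 1$ and $\Ex Z = c[\theta,y](k)$. Let $A_i$ be the
  event $(x_{i0},\dots,x_{in}) = k$. These $N$ events are independent,
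  each of probability $q = |S|^{-(n+1)}$. On~$A_i$ we have $y_j =
  \psi_i(k_j) \prod_{l \neq i}\psi_l(x_{lj})$, and the $x_{lj}$ with $l
  \neq i$ are independent of~$A_i$. Hence
  \[ c[\theta\cdot\psi_i, y^{(i)}](k) = \Ex(Z \mid A_i) = \Ex(Z \cdot 1_{A_i})/q.
  \]
  The difference of the two sides of the claim at~$k$ is therefore
  $\Ex\bigl(Z(1-W)\bigr)$, where $W \coloneqq \frac1{Nq}\sum_i
  1_{A_i}$. Since $W$ has mean~$1$ and variance $(1-q)/(Nq)$, this
  difference is at most $\Ex|1-W| \leq (Nq)^{-1/2}$ in absolute value.
\end{proof}

\begin{prop}\label{prop:local}
  If $\Lambda$ is displaced or absorbed in~$G$, then the restriction
  of~$c$ to~$\Lambda$ satisfies $c|_\Lambda \sim_{2n+1} 0$.
\end{prop}

\begin{proof}
  Suppose first that $\Lambda$ is displaced. Let $K \coloneqq \Lambda$,
  let $\pi$ be its inclusion into~$G$, and let $\psi_i(k) \coloneqq
  s_i^{-1} k s_i$. Given $S$ and~$N$, define $y$ and~$y^{(i)}$
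  by~\eqref{eq:y}. The two lemmas give
  \[ c[\pi,e]
     \sim_n \avg c[\pi, s_i y^{(i)}]
     = \avg c[\psi_i, y^{(i)}]
     \approx c[e,y]
     \sim_1 0.
  \]
  The equality holds because $\pi(k)s_i = s_i\psi_i(k)$ and $c$ is
  invariant. If $\Lambda$ is absorbed, then $\pi(k)\psi_i(k)s_i =
  s_i\psi_i(k)$, and in the same way
  \begin{align*}
    c[\pi,e]
    \sim_n c[\pi,y]
    &\approx \avg c[\pi\cdot\psi_i, y^{(i)}]
    \sim_n \avg c[\pi\cdot\psi_i, s_i y^{(i)}]
    \\
    &= \avg c[\psi_i, y^{(i)}]
    \approx c[e,y]
    \sim_1 0.
  \end{align*}

  In both cases we may take $N$ as large as we like. So for each finite
  $S \subset K$ and each $\varepsilon > 0$, some invariant cochain~$b$
  on~$K$ with $\|b\| \leq 2n+1$ satisfies $|c[\pi,e] - \delta b| \leq
  \varepsilon$ on~$S^{n+1}$. The invariant cochains of norm at
  most~$2n+1$ form a compact set for pointwise convergence. Hence one
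  of them satisfies $\delta b = c[\pi,e]$ everywhere.

  We descend from $K$ to~$\Lambda$ by the usual averaging over an
  amenable kernel~\cite{vbc}. Let $m$ be an invariant mean on the
  abelian group~$\ker\pi$, write $m_a$ for the mean in the
  variable~$a$, and put
  \[ \overline b(k_0,\dots,k_{n-1})
     \coloneqq m_{a_0} \cdots m_{a_{n-1}}\, b(k_0a_0,\dots,k_{n-1}a_{n-1}).
  \]
  This operation, defined alike in all degrees, preserves invariance,
  does not increase norms, commutes with~$\delta$ and
  fixes~$c[\pi,e]$. Since $\overline b$ depends only on
  the~$\pi(k_j)$, it defines the required cochain on~$\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{ithm:crit}}

The last step is a fixed point argument, as for co-amenable
subgroups~\cite{MonodPopa, monodF}.

\begin{proof}[Proof of Theorem~\ref{ithm:crit}]
  Let $X$ be the set of all cochains~$\beta$ on~$G$, invariant or not,
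  with $\delta\beta = c$ and $\|\beta\| \leq 3n+1$. It is convex and
  compact for pointwise convergence, and $G$ acts on it by continuous
  affine maps. We have to find a fixed point.

  Let $\Lambda \leq [G,G]$ be finitely generated, and let $b$ be the
  primitive of~$c|_\Lambda$ from Proposition~\ref{prop:local}. A choice
  of coset representatives gives a map $\varrho \colon G \to \Lambda$
  that is equivariant for left multiplication by~$\Lambda$.
  By~\eqref{eq:prism}, the cochain
  \[ (x_0,\dots,x_{n-1}) \mapsto
     b(\varrho x_0,\dots,\varrho x_{n-1})
     + P\bigl((\varrho x_0,x_0),\dots,(\varrho x_{n-1},x_{n-1})\bigr)
  \]
  lies in~$X$, and it is fixed by~$\Lambda$. By compactness, the
  $[G,G]$-fixed points of~$X$ thus form a non-empty compact convex set.
  The abelian group $G/[G,G]$ acts on this set and has a fixed point by
  the Markov--Kakutani Theorem.
\end{proof}

\subsection{First examples}

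A group~$G$ has \emph{commuting conjugates} if every finitely generated
subgroup commutes with one of its conjugates~\cite{Kotschick, FFL}. It
is \emph{binate} if every finitely generated $\Lambda \leq G$ admits a
homomorphism~$\psi$ to its centraliser and an $s \in G$ with
$s\psi(g)s^{-1} = g\psi(g)$ for all $g \in \Lambda$.

\begin{cor}\label{cor:examples}
  The following groups are boundedly acyclic:
  \begin{enumerate}
  \item The wreath product $\Gamma \wr \Z = (\bigoplus_\Z \Gamma)
    \rtimes \Z$, for every group~$\Gamma$;
  \item Groups with commuting conjugates;
  \item Binate groups.
  \end{enumerate}
\end{cor}

\begin{proof}
  We check the hypothesis of Theorem~\ref{ithm:crit} for a finitely
  generated subgroup~$\Lambda$ of the commutator subgroup.

  \emph{Ad~1.} The group~$\Lambda$ lies in $\bigoplus_I \Gamma$ for a
  finite interval~$I \subset \Z$. The shifts by multiples of~$|I|$
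  displace it.

  \emph{Ad~2.} Apply the definition inductively to the group generated
  by~$\Lambda$ and the conjugates of~$\Lambda$ found so far. This shows
  that $\Lambda$ is displaced.

  \emph{Ad~3.} Apply the definition to $\langle \Lambda,
  \psi_1(\Lambda), \dots, \psi_{i-1}(\Lambda)\rangle$ and restrict
  to~$\Lambda$ to obtain~$\psi_i$. This shows that $\Lambda$ is
  absorbed, with~$\pi = \id$.
\end{proof}

Part~(1) is due to Monod~\cite{monodF} and part~(3) to Fournier-Facio,
L\"oh and Moraschini~\cite{binate}. To our knowledge, part~(2) was
previously known only in degree~$2$~\cite{FFL} or under stronger
hypotheses, such as commuting cyclic conjugates~\cite{ccc,
displacement}.

\begin{rem}\label{rem:weak}
  By part~(1), the functor $\Gamma \mapsto (\Gamma \times F_2) \wr \Z$
  already satisfies Theorem~\ref{ithm:fg} with~(1$'$) in place of~(1).
  Indeed, this group is generated by~$\Gamma$, a basis of~$F_2$ and the
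  shift, and an element of prime order lies in $\bigoplus_\Z \Gamma$ and
  has a coordinate of that order.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finitely generated examples with no new torsion}\label{sec:fg}

In this section, we prove Theorem~\ref{ithm:fg}. The
group~$\mu(\Gamma)$ will be an ascending HNN-extension
\[ H *_\varphi \coloneqq \langle H; t \mid t h t^{-1} = \varphi(h) : h \in H \rangle
\]
along an injective endomorphism~$\varphi$ of a group~$H$. For such
groups, the criterion takes the following form:

\begin{prop}\label{prop:ascending}
  Let $\varphi$ be an injective endomorphism of~$H$, let $\pi \colon K
  \to H$ be an epimorphism with abelian kernel, and let
  $\widetilde\varphi$ be an endomorphism of~$K$ with $\pi \circ
  \widetilde\varphi = \varphi \circ \pi$. Suppose that there are a
  homomorphism $\psi \colon K \to H$ whose image commutes
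  with~$\varphi(H)$ and an element $s \in H$ with
  \[ s\psi(k)s^{-1} = \varphi(\pi(k))\,\psi(k) \quad\text{for all $k \in K$.}
  \]
  Then $G \coloneqq H *_\varphi$ is boundedly acyclic.
\end{prop}

\begin{proof}
  The subgroups $H_i \coloneqq t^{-i}Ht^i$ increase with~$i$, because
  $H_{i-1} = t^{-i}\varphi(H)t^i$. Their union is normal with cyclic
  quotient, so each finitely generated subgroup of~$[G,G]$ lies in
  some~$H_i$. Being absorbed passes to conjugates and to subgroups. By
  Theorem~\ref{ithm:crit}, it thus suffices to show that $H$ is
  absorbed. For $i \geq 1$, put
  \[ \psi_i(k) \coloneqq t^{-i}\,\psi\bigl(\widetilde\varphi^{\,i-1}(k)\bigr)\,t^i,
     \qquad s_i \coloneqq t^{-i} s t^i.
  \]
  The group $\psi_i(K)$ lies in~$H_i$ and commutes with~$H_{i-1}$,
  which contains $H$ and all~$\psi_j(K)$ with~$j<i$. Finally,
  \[ s_i\psi_i(k)s_i^{-1} = t^{-i}\varphi^i(\pi(k))t^i \cdot \psi_i(k)
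     = \pi(k)\psi_i(k). \qedhere
  \]
\end{proof}

\subsection{A replacement for the mitosis}

The mitosis of a group~$\Lambda$ consists of two HNN-extensions
of~$\Lambda \times \Lambda$~\cite{BDH}. To avoid new torsion, we
replace the second factor by a torsion-free cover.

Let $F$ be the free group on the set~$\Lambda$, let $R$ be the kernel
of the evaluation map $F \to \Lambda$, and put $K(\Lambda) \coloneqq
F/[R,R]$. This defines a functor~$K$ with a natural epimorphism $\pi
\colon K(\Lambda) \to \Lambda$, whose kernel is abelian. We write
$\widetilde g \in K(\Lambda)$ for the class of the basis element~$g \in
\Lambda$.

\begin{lemma}[Higman~\cite{Higman55}]\label{lem:tf}
  The group $K(\Lambda)$ is torsion-free.
\end{lemma}

\begin{proof}
  Let $w \in F$ satisfy $w^m \in [R,R]$ for some $m \geq 1$. The
  subgroup $L \coloneqq \langle w, R\rangle$ is free, so its
  abelianisation is torsion-free, and therefore $w \in [L,L]$. Since
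  $L/R$ is cyclic, $[L,L] \leq R$. Hence $L = R$ and $w \in [R,R]$.
\end{proof}

\begin{construction}\label{constr:E}
  We regard $\Lambda$ and $K(\Lambda)$ as subgroups of their direct
  product and form the HNN-extension
  \[ E_0(\Lambda) \coloneqq
     \bigl\langle \Lambda \times K(\Lambda); s \bigm| s k s^{-1} = \pi(k)k : k \in K(\Lambda)\bigr\rangle.
  \]
  Its associated subgroups are $A = K(\Lambda)$ and $A' = \{\pi(k)k
  \mid k \in K(\Lambda)\}$. For distinct $g,h \in \Lambda$, we have
  \[ gh^{-1} \notin A, \qquad g^{-1}h \notin A', \qquad
     \widetilde g^{\,-1}\widetilde h \notin A'.
  \]
  Consider a reduced word in the family $(gsg)_{g \in \Lambda}$ or in
  the family $(\widetilde g s g)_{g \in \Lambda}$. Between consecutive
  letters $s$ and~$s^{-1}$ stands an element of the first type above,
  and between $s^{-1}$ and~$s$ one of the second or third type. By
  Britton's Lemma, each family is therefore a basis of a free
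  subgroup. As in the two-generator embedding of~\cite{HNN}, we
  conjugate one basis to the other:
  \[ E(\Lambda) \coloneqq
     \bigl\langle E_0(\Lambda); d \bigm| d\,(gsg)\,d^{-1} = \widetilde g s g : g \in \Lambda\bigr\rangle.
  \]
  A homomorphism~$f$ with domain~$\Lambda$ induces a
  homomorphism~$E(f)$ by $g \mapsto f(g)$, $\widetilde g \mapsto
  \widetilde{f(g)}$, $s \mapsto s$, $d \mapsto d$. So $E$ is a functor,
  with a natural map $\eta_\Lambda \colon \Lambda \to E(\Lambda)$.
\end{construction}

\begin{lemma}\label{lem:E}
  The functor~$E$ has the following properties:
  \begin{enumerate}
  \item The map $\eta_\Lambda$ is injective, and every element of
    finite order in~$E(\Lambda)$ has a conjugate in its image.
  \item The group $E(\Lambda)$ is generated by $\eta_\Lambda(\Lambda)$,
    $s$ and~$d$.
  \item The functor~$E$ commutes with directed colimits.
  \end{enumerate}
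\end{lemma}

\begin{proof}
  \emph{Ad~1.} By Lemma~\ref{lem:tf}, the torsion of $\Lambda \times
  K(\Lambda)$ lies in~$\Lambda$. Now apply Theorem~\ref{thm:britton}
  twice.

  \emph{Ad~2.} The relation for~$d$ expresses $\widetilde g$ in terms
  of $g$, $s$ and~$d$.

  \emph{Ad~3.} The group $E(\Lambda)$ is presented on the generators
  $s$, $d$, $g$, $\widetilde g$ with $g \in \Lambda$. Each defining
  relation involves finitely many elements of~$\Lambda$, and is imposed
  as soon as these satisfy finitely many equations in~$\Lambda$. If
  $\Lambda = \varinjlim \Lambda_m$, then finitely many elements and
  equations always come from a single~$\Lambda_m$. Hence $\varinjlim
  E(\Lambda_m) \to E(\Lambda)$ is surjective and injective.
\end{proof}

\subsection{Proof of Theorem~\ref{ithm:fg}}

\begin{proof}[Proof of Theorem~\ref{ithm:fg}]
  We first produce a group~$H \cong E(H)$ by the standard iteration for
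  fixed points of functors~\cite{Adamek}. Let $\Gamma_m \coloneqq
  E^m(\Gamma)$, and let $H$ be the colimit of
  \[ \Gamma_0 \xrightarrow{\ \eta_\Gamma\ } \Gamma_1
     \xrightarrow{\ E(\eta_\Gamma)\ } \Gamma_2
     \xrightarrow{\ E^2(\eta_\Gamma)\ } \cdots,
  \]
  with canonical maps $\kappa_m \colon \Gamma_m \to H$. Applying~$E$
  shifts this sequence by one step. By Lemma~\ref{lem:E}.3, we can thus
  identify $E(H)$ with~$H$ in such a way that $E(\kappa_m) =
  \kappa_{m+1}$. Then $s,d \in H$, and $\varphi \coloneqq \eta_H$ is an
  injective endomorphism of~$H$. Naturality of~$\eta$ gives
  \begin{equation}\label{eq:shift}
    \kappa_{m+1} \circ \eta_{\Gamma_m} = \varphi \circ \kappa_m.
  \end{equation}
  The pair $(H,\varphi)$ is functorial in~$\Gamma$, and hence so is
  \[ \mu(\Gamma) \coloneqq H *_\varphi.
  \]
  This group is boundedly acyclic by Proposition~\ref{prop:ascending},
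  applied to $\pi \colon K(H) \to H$, the lift $\widetilde\varphi =
  K(\varphi)$ and the inclusion $\psi \colon K(H) \to E(H) = H$.

  Let $\iota_m \colon \Gamma \to \Gamma_m$ be the composition of the
  first $m$ maps of the sequence. Then $\iota_{m+1} = E(\iota_m) \circ
  \eta_\Gamma = \eta_{\Gamma_m} \circ \iota_m$, so every~$\iota_m$ is
  injective. Therefore the natural map $\kappa_0$ embeds $\Gamma$
  into~$H \leq \mu(\Gamma)$.

  \emph{Ad~1.} An element of finite order is conjugate into~$H$, and
  there it has the form $\kappa_m(g)$ with $g \in \Gamma_m$ of finite
  order. By Lemma~\ref{lem:E}.1 and induction on~$m$, the element~$g$
  has a conjugate in~$\iota_m(\Gamma)$. We conclude with $\kappa_m
  \circ \iota_m = \kappa_0$.

  \emph{Ad~3.} By Construction~\ref{constr:E}, the group $H = E(H)$
  contains a free group of rank~$|H|$. In particular, $H$ is infinite,
  and so is this rank.

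  \emph{Ad~4.} By Lemma~\ref{lem:E}.2 and~\eqref{eq:shift}, the group
  $\kappa_{m+1}(\Gamma_{m+1})$ is generated by $t\kappa_m(\Gamma_m)
  t^{-1}$, $s$ and~$d$. By induction, $\Gamma$, $s$, $d$ and~$t$
  generate~$\mu(\Gamma)$.

  \emph{Ad~2.} This follows from $\Gamma \leq \mu(\Gamma)$ and parts
  (3) and~(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:cont}]
  We argue as in~\cite{FFLM}. For a set~$Q$ of primes, let $\Gamma_Q$
  be the $2$-generated group that Theorem~\ref{thm:twogen} provides
  for~$\bigoplus_{p \in Q} \Z/p$. Then $\mu(\Gamma_Q)$ is
  $5$-generated, non-amenable and boundedly acyclic, and it has an
  element of prime order~$p$ exactly when~$p \in Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A finitely presented example}\label{sec:fp}

Proposition~\ref{prop:ascending} asks for a single binate relation
rather than a tower of them. So we need neither the functor~$\mu$ nor a
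recursive presentation of its values.

\begin{proof}[Proof of Theorem~\ref{ithm:fp}]
  Let $U$ be as in Theorem~\ref{thm:universal}. The HNN-extension
  \[ \bigl\langle U \times U; s \bigm| s(e,u)s^{-1} = (u,u) : u \in U \bigr\rangle
  \]
  is finitely presented, so it embeds into~$U$. Let $\varphi, \psi
  \colon U \to U$ be the restrictions of such an embedding to the first
  and second factor of~$U \times U$. Proposition~\ref{prop:ascending},
  with $K = H = U$, $\pi = \id$ and $\widetilde\varphi = \varphi$, shows
  that $U *_\varphi$ is boundedly acyclic. This group is finitely
  presented and contains~$U$, hence every finitely presented group.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
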